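# Self-avoiding walks: multipass automata, determinism and copying

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be the language of self-avoiding walks on a quasi-transitive, deterministically labelled graph. If all ends have size at most 2, we show that $L$ is deterministic context-free. Otherwise $L$ is not even a finite intersection of context-free languages. This strengthens both directions of the Lindorfer–Woess characterisation of context-freeness and answers their question on multipass automata. We also strengthen the later results of Lehner and Lindorfer. If all ends have size at most $2k$, then $L$ is accepted by a deterministic $k$-restricted tree stack automaton. If some end is thick, then $L$ is not even parallel multiple context-free.

## 1. Introduction

Throughout, $X$ is an infinite, connected, locally finite simple graph with vertex set $V$ and root $o$. Its directed edges are labelled by a finite alphabet $\Sigma$, and edges with the same initial vertex have different labels. The group $\Gamma$ of label-preserving automorphisms therefore acts freely on $V$. We assume that it has finitely many orbits. Cayley graphs are the main examples.

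Let $L\subseteq\Sigma^*$ be the set of labels of self-avoiding walks starting at $o$. The *size* of an end is the maximum number of disjoint rays in it. An end is *thin* if its size is finite, and *thick* otherwise.

### Previous results

Lindorfer and Woess [LW] proved that $L$ is regular if and only if all ends have size 1, and context-free if and only if all ends have size at most 2. In the latter case they gave an unambiguous grammar.

The strongest subsequent result is due to Lehner and Lindorfer [LL]. They proved that $L$ is $k$-multiple context-free if and only if all ends have size at most $2k$, and multiple context-free if and only if all ends are thin.

Lindorfer and Woess [LW, §6] asked for which graphs $L$ is accepted by a *multipass automaton*, a pushdown automaton that reads its input a fixed number of times. By [CCFST], the nondeterministic ones accept exactly the finite intersections of context-free languages. The deterministic ones accept exactly the Boolean combinations of deterministic context-free languages. The results of [LL] do not decide this question for any graph with an end of size at least 3.

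### New results

**Theorem A.** *The following are equivalent.*

1. *All ends of $X$ have size at most 2.*
2. *$L$ is deterministic context-free.*
3. *$L$ is context-free.*
4. *$L$ is accepted by a deterministic multipass automaton.*
5. *$L$ is accepted by a nondeterministic multipass automaton, that is, $L$ is a finite intersection of context-free languages.*

The equivalence of (1) and (3) is the theorem of [LW]. One cannot allow all Boolean combinations in (5). For a Cayley graph with word problem $W$, the complement of $L$ is $\Sigma^*(W\setminus\{\varepsilon\})\Sigma^*$. This is context-free for the standard Cayley graph of $\mathbb Z\times\mathbb Z/3$, whose ends have size 3.

A *tree stack automaton* [De] has a finite control, a one-way input, and as storage a rooted labelled tree of bounded degree with a pointer. It can read and rewrite the current label, move to the parent, and move to or create a specified child. It is *$k$-restricted* if, in accepting runs, each node is entered from its parent at most $k$ times. Denkinger [De] proved that nondeterministic $k$-restricted automata accept exactly the $k$-multiple context-free languages.

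**Theorem B.** *For every $k\ge1$, the language $L$ is accepted by a deterministic $k$-restricted tree stack automaton if and only if all ends of $X$ have size at most $2k$.*

*Parallel* multiple context-free grammars [SMFK], defined in §8, are multiple context-free grammars that may copy strings. They are strictly more powerful. For example, they generate $\{a^{2^n}:n\ge0\}$, which is not semilinear.

**Theorem C.** *$L$ is parallel multiple context-free if and only if all ends of $X$ are thin.*

The new implications are "if" in Theorem B and "only if" in Theorem C.

### Quoted tools

Besides Menger's theorem and compactness of the end compactification, we use the following.

**(F1)** If an end $\omega$ has size at most $m$ and $A\subset V$ is finite, then there is a set $S$ with $|S|\le m$ such that the component of $X-S$ containing $\omega$ avoids $A$. See [LW, §2.1].

**(F2)** If $X$ has a thin end of size $m$, then there are $\tau\in\Gamma$ of infinite order and $m$ disjoint $\tau$-invariant double rays [LW, Lemma 3.3].

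**(F3)** (Ginsburg–Spanier.) If $K$ is context-free and $c_i,u_i$ are words, then
$$\{(n_1,\dots,n_d)\in\mathbb N_0^d:\ c_0u_1^{n_1}c_1\cdots u_d^{n_d}c_d\in K\}$$
is a finite union of *linear sets* $c+\sum_{p\in P}\mathbb N_0\,p$, with $P\subset\mathbb N_0^d$ finite, in which every *period* $p$ has at most two nonzero coordinates. This is [Gi, Theorem 5.4.2], combined with closure under rational transductions.

We write $[n]=\{1,\dots,n\}$.

## 2. A deterministic automaton

In this section all ends have size at most $m=2k$. As in [LL], we decompose $X$ along small separators. We need only a rooted decomposition with finitely many types, and we construct one directly.

For $C\subseteq V$, let $N(C)$ be the set of vertices outside $C$ with a neighbour in $C$, and put $\overline C=C\cup N(C)$. Two sets are *apart* if they are disjoint and no edge joins them. A *cone* is a nonempty connected set $C$ with $|N(C)|\le m$ whose complement is connected or empty.

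**Lemma 1.** *There are finitely many $\Gamma$-orbits of cones.*

*Proof.* The edges leaving a cone $C\ne V$ form a minimal edge cut of bounded size, which determines $C$ up to complementation. Since there are finitely many orbits of edges, it suffices to recall a standard fact (cf. [TW]): an edge $e$ of a connected graph lies in only finitely many minimal cuts of a given finite size.

This is clear if $e$ is a bridge. Otherwise fix a cycle through $e$. A minimal cut $F\ni e$ contains a second edge of that cycle, and $F\setminus\{e\}$ is a minimal cut of the graph with $e$ deleted. Now use induction on the size. ∎

**Lemma 2.** *Every cone $C$ contains finitely many pairwise apart cones $C_i$ such that $C\setminus\bigcup_i C_i$ is finite, $\overline{C_i}\subseteq C$ and $o\notin C_i$.*

*Proof.* Choose a finite connected set $A$ containing $o$, the set $N(C)$, and all neighbours of $N(C)$. By (F1) and compactness, finitely many sets $U$, each avoiding $A$ and satisfying $|N(U)|\le m$, cover all but finitely many vertices.

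For two such sets $U,U'$ we have
$$N(U\setminus\overline{U'})\subseteq (N(U)\setminus U')\cup(N(U')\cap U).$$
Together with the symmetric inclusion, this gives
$$|N(U\setminus\overline{U'})|+|N(U'\setminus\overline U)|\le|N(U)|+|N(U')|\le 2m.$$
So we can replace $U$ by $U\setminus\overline{U'}$, or $U'$ by $U'\setminus\overline U$, and keep the bound $m$. This makes the pair apart and removes only finitely many vertices from the union. Treat every pair once.

Next replace each set by its finitely many components. Each component avoids $N(C)$, so it lies inside or outside $C$. Keep those inside $C$.

For each remaining $U$, let $O_U$ be the component of $X-U$ containing $A$, and put $U^*=V\setminus O_U$. Then $U^*$ is connected, and every edge leaving it starts in $U$. So $U^*$ is a cone. It avoids $A$ and $V\setminus C$, whence $\overline{U^*}\subseteq C$.

Consider two different sets $U,U'$. If $U'\not\subseteq O_U$, then $O_U$ avoids $U'$, so $U'^*\subseteq U^*$. The symmetric statement also holds. In the remaining case, $U'\subseteq O_U$ and $U\subseteq O_{U'}$. Then the connected set $U^*$ avoids $U'$ and contains $U$, so it lies in $O_{U'}$. Thus $U^*$ and $U'^*$ are disjoint. They are apart, because an edge between them would join $U$ to $U'$.

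The maximal sets $U^*$ are therefore the required cones. ∎

**Proposition 3.** *$L$ is accepted by a deterministic $k$-restricted tree stack automaton. If $k=1$, it is accepted by a deterministic pushdown automaton.*

*Proof.* Choose finitely many orbit representatives $R$ of cones. One of them is $V$. For each $R$, fix cones as in Lemma 2 and write them as $\gamma_{R,i}R_i$, where $\gamma_{R,i}\in\Gamma$ and $R_i$ is a representative.

Build a tree with root $(1,V)$ in which a node $(\gamma,R)$ has children $(\gamma\gamma_{R,i},R_i)$. The cone of this node is $C=\gamma R$. If its children have cones $C_i$, its *bag* is the finite set $\overline C\setminus\bigcup_iC_i$. The root bag contains $o$.

The tree edge between a node with cone $C$ and its parent has the following property.

$(*)$ Both incident bags contain $N(C)$. Bags on opposite sides of the edge meet only within $N(C)$.

Indeed, bags on the child's side lie in $\overline C$, and all other bags avoid $C$.

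*The automaton.* The pointer is kept at a node whose bag contains the current vertex $x$ of the walk. Each node stores a set of marked vertices of its bag. Initially only $o$ is marked.

On reading a letter, the automaton finds the edge $xy$ with that label, and rejects if there is none. While $y$ is not in the current bag, it moves to child $i$ if $y\in C_i$, and to the parent if $y\notin\overline C$. With each move it copies the marks on the intersection of the two bags. Finally, it rejects if $y$ is marked. Otherwise it marks $y$ and enters an accepting state, ready for the next letter.

*The moves.* A move to child $i$ occurs only if $x\in N(C_i)$, and a move to the parent only if $x\in N(C)$. So $x$ stays in the current bag.

After a move to the parent, $x$ lies in the parent's cone, so no second such move follows. After a move to child $i$, the vertex $y\in C_i$ has a neighbour outside $C_i$. It therefore lies in none of the next cones, and hence lies in the bag. Thus each letter causes at most two moves, along different tree edges.

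*Correctness.* The marks at the pointer are always exactly the visited vertices of its bag. To see this inductively, suppose the pointer arrives at a node $t$ from a neighbour $t'$. Every vertex visited since the pointer last left $t$ (or since the start, if $t$ is new) lies in a bag on the side of $t'$. By $(*)$, if it also lies in the bag of $t$, its mark is copied. Hence the automaton accepts exactly $L$.

*Finiteness.* At a node $(\gamma,R)$, store all vertices translated by $\gamma^{-1}$. Also store $R$, the parent's representative, the node's child index, and which children have been created. These data range over a finite set. They determine the moves, because $\gamma$ preserves labels.

*The restriction.* The tree edge between a node with cone $C$ and its parent is crossed only when $x\in N(C)$, and at most once per letter. The automaton stops at the first repeated vertex. So the edge is crossed at most $2k$ times, in alternating directions, and the node is entered from its parent at most $k$ times.

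If $k=1$, a node that has been left towards its parent is never needed again. It then suffices to keep the branch from the root to the pointer on a pushdown stack. ∎

## 3. Grid models

We write vertices of a square grid $[m]\times J$ as (row, column). A *model* of the grid in $X$ consists of disjoint finite connected *branch sets* $B_v\subset V$, one for each grid vertex $v$, and a chosen edge between $B_v$ and $B_{v'}$ for each grid edge $vv'$. For any two vertices of a branch set, we also fix a path joining them within that set.

Suppose $o\in B_v$. A grid walk starting at $v$ *lifts* to a walk in $X$ starting at $o$: traverse the chosen edges, joined by the fixed paths. We use two evident facts.

- A self-avoiding grid walk lifts to a self-avoiding walk.
- A grid walk that uses an edge twice lifts to a walk that is not self-avoiding.

## 4. Thin ends of size at least three

The use of (F3) to study intersections goes back to Liu and Weiner [LiW]; see also Brough [Br]. We need the following lemma.

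**Lemma 4.** *Let $q=2^k+1$. Let $\mathcal S_1,\dots,\mathcal S_k\subseteq\mathbb N_0^{q+2}$ be finite unions of linear sets whose periods have at most two nonzero coordinates. For an integer $T$ and $1\le r'\le r\le q$, let $v(r',r)=(z_1,\dots,z_q,y,x)$ be given by*
$$z_s=T^{3s},\qquad y=T^{3r-1},\qquad x=T^{3r-1}-T^{3r'-2}.$$
*If $T$ is a sufficiently large factorial and $v(r,r)\in\bigcap_h\mathcal S_h$ for all $r$, then $v(r',r)\in\bigcap_h\mathcal S_h$ for some $r'<r$.*

*Proof.* Fix presentations of the sets $\mathcal S_h$. Implied constants depend only on these. We claim that each pair $(h,r)$ satisfies one of the following:

- **(I)** $v(r',r)\in\mathcal S_h$ for all $r'<r$;
- **(II)** $v(r,r'')\in\mathcal S_h$ for all $r''>r$.

The claim suffices. Choose a valid alternative for each pair. As $q>2^k$, two indices $r'<r$ have the same choice for every $h$. For each $h$, either (I) for $r$ or (II) for $r'$ gives $v(r',r)\in\mathcal S_h$.

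To prove the claim, write $v(r,r)=c+\sum_p\lambda_pp$ in one of the linear sets of $\mathcal S_h$. Call $p$ *heavy* if $\lambda_p\ge T^{3r-3/2}$. Let $H$ be the rational span of the heavy periods.

Heavy periods vanish in the coordinates $z_s$ with $s<r$. For $s\ge r$, some period that is nonzero in coordinate $z_s$ has $\lambda_p>T^{3s-1}$. This period is heavy, and it vanishes in the coordinates $x,y,z_1,\dots,z_{s-1}$. By downward induction, $H$ contains the unit vectors $e_{z_s}$ for all $s\ge r$.

Let $\bar p=(p_y,p_x)$ denote the last two coordinates of $p$. Then
$$\sum_{p\text{ heavy}}\lambda_p\bar p=T^{3r-1}(1,1)+O(T^{3r-3/2}).\tag{1}$$

Suppose first that the heavy $\bar p$ span $\mathbb Q^2$. Then $e_x\in H$, say $e_x=\sum_{p\text{ heavy}}\mu_pp$. There are only finitely many sets of periods, so the $\mu_p$ can be taken from a finite set of rationals independent of $T$. For $r'<r$, put $t=T^{3r-2}-T^{3r'-2}$. This is a multiple of $T$ and is less than $T^{3r-2}$. Hence $\lambda_p+t\mu_p$ is a nonnegative integer for every heavy $p$. So $v(r',r)=v(r,r)+te_x\in\mathcal S_h$, which is (I).

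Otherwise the heavy $\bar p$ span a line. By (1), some heavy $p$ satisfies $p_x/p_y=1+O(T^{-1/2})$. There are finitely many periods, so $p_x=p_y>0$ for large $T$. Since $p$ has at most two nonzero coordinates, $p=p_x(e_x+e_y)$. Also $p_x$ divides $T$. Hence, for $r''>r$,
$$v(r,r'')=v(r,r)+(T^{3r''-1}-T^{3r-1})(e_x+e_y)\in\mathcal S_h.$$
This is (II). ∎

**Proposition 5.** *If $X$ has a thin end of size at least 3, then $L$ is not a finite intersection of context-free languages.*

*Proof.* We first construct a periodic ladder with three rows, as in [LW]. By (F2), there are disjoint double rays $\rho_1,\rho_2,\rho_3$ on which some $\tau\in\Gamma$ acts by nontrivial translations. Since $X$ is connected, after renumbering there are paths $\pi_i$ from $\rho_i$ to $\rho_{i+1}$, for $i=1,2$, whose interiors avoid all three double rays. Translate $\pi_2$ by a power of $\tau$ so that it avoids $\pi_1$.

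Now replace $\tau$ by a high power. The translates of $\pi_1\cup\pi_2$ are then pairwise disjoint. Moreover, each $\rho_i$ is partitioned by the translates of a subpath $Q_i$ containing $\rho_i\cap(\pi_1\cup\pi_2)$. Let $B_{(i,0)}$ be $Q_i$, together with the interior of $\pi_i$ if $i\le2$. The sets $B_{(i,t)}=\tau^tB_{(i,0)}$ give a model of $[3]\times\mathbb Z$. Choose its edges and fixed paths $\tau$-equivariantly.

Add a shortest path from $o$ to the model to the branch set that it reaches, keeping the paths already fixed. Renumber the columns so that this branch set is in column 0.

Let $\mathsf E,\mathsf W$ increase and decrease the column, and let $\mathsf N,\mathsf S$ increase and decrease the row. For positive integers $z_1,\dots,z_q,y,x$, consider the grid walk that goes down column 0 to row 1 and then follows
$$\mathsf E^{z_q}\,(\mathsf{NES})\,\mathsf E^{z_{q-1}}\cdots(\mathsf{NES})\,\mathsf E^{z_1}\ \mathsf{NN}\ \mathsf W^{y}\ \mathsf S\ \mathsf E^{x}.$$
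It runs east along row 1, with bumps into row 2. It then returns along row 3 and finishes with an eastward stretch in row 2. By equivariance, the label of its lift has the form
$$w(z,y,x)=c_0\,a^{z_q-1}c_1\,a^{z_{q-1}-1}\cdots c_1\,a^{z_1-1}c_2\,b^{y-1}c_3\,d^{x-1}c_4$$
for fixed words $a,b,d,c_0,\dots,c_4$.

Measure positions westwards from the column of the turn $\mathsf{NN}$. In row 2, the turn occupies position 0, and the bumps occupy the edges $\{s_r,s_r+1\}$, where
$$s_r=z_1+\dots+z_r+r-1\qquad(1\le r<q).$$
The last stretch occupies the interval $[y-x,y]$. Suppose $x<y<z_q$. Then $w(z,y,x)\in L$ if this interval avoids all bumps, and $w(z,y,x)\notin L$ if it contains a bump.

Assume $L=K_1\cap\dots\cap K_k$ with each $K_h$ context-free, and take $q=2^k+1$. By (F3), Lemma 4 applies to the sets $\mathcal S_h=\{(z,y,x):w(z,y,x)\in K_h\}$.

For the vector $v(r',r)$, the last stretch is $[T^{3r'-2},T^{3r-1}]$. For large $T$, the $j$-th bump lies in $[T^{3j},2T^{3j}]$. So the stretch avoids all bumps if $r'=r$, and contains bump $r'$ if $r'<r$. This contradicts Lemma 4. ∎

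## 5. Grids with bounded branch sets in thick ends

A thick end need not contain anything periodic, since $\Gamma$ may be a torsion group. We replace periodicity by the following quantitative relative of Halin's grid theorem [Ha].

**Proposition 6.** *Suppose $X$ has a thick end. For every $m\ge2$ there is a constant $c$ such that, for every $n$, the graph $X$ contains a model of $[m]\times[n]$ with $o\in B_{(1,1)}$ and all branch sets of size at most $c$.*

**Lemma 7.** *For each $s$ there is $r(s)$ with the following property. If $P$ is an $x$–$y$ path, $|S|\le s$, and $x,y$ lie in one component of $X-S$, then some $x$–$y$ path in $X-S$ stays within distance $r(s)$ of $P$.*

*Proof.* Fix vertices $u,v$. We claim that the finite values of $d_{X-S}(u,v)$ with $|S|\le s$ are bounded. Otherwise take sets $S_n$ along which these values tend to infinity. Pass to a subsequence whose indicator functions converge pointwise, to the indicator of a set $S_\infty$. This set is finite and lies in $S_n$ for large $n$. So some $u$–$v$ path avoids $S_\infty$. That path avoids $S_n$ for large $n$, a contradiction.

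By quasi-transitivity, one bound $f(s)$ works for all $u,v$ with $d_X(u,v)\le2$.

Now use induction, with $r(0)=0$. Pick $z\in S$ and take an $x$–$y$ path within distance $r(s-1)$ of $P$ that avoids $S\setminus\{z\}$. If it contains $z$, the two neighbours of $z$ on it lie in one component of $X-S$. Join them there by a path of length at most $f(s)$. Thus $r(s)=r(s-1)+f(s)$ works. ∎

*Proof of Proposition 6.* Put $M_0=m^m$. Every connected graph with at least $M_0$ vertices has a path on $m$ vertices or a vertex of degree at least $m$.

**Step 1: a tube.** Let $\omega$ be a thick end. Take a geodesic ray $o=\xi_0,\xi_1,\dots$ in $\omega$, obtained as a limit of geodesics from $o$ to the vertices of a ray in $\omega$. Let $r=r(M_0)$, and let $Y$ be the subgraph induced by the $r$-neighbourhood of this ray.

The *height* of a vertex is its distance from $o$ in $X$. Let $Y[s,t]$ be the part of $Y$ with heights in $[s,t]$. A *crossing* of $Y[s,t]$ is a path in it from height $s$ to height $t$.

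A vertex of $Y$ of height $t$ is within distance $r$ of some $\xi_i$, and then $|i-t|\le r$. So it is joined to $\xi_t$ by a path of length at most $2r$ in $Y[t-r,t+r]$. In particular, the number of vertices of $Y$ of each height is uniformly bounded.

Fix $M_0$ disjoint rays in $\omega$, and let $s$ exceed the heights of their initial vertices. Let $t>s$. Any set $S\subseteq Y[s,t]$ with $|S|<M_0$ misses one of these rays. Hence $o$ and $\xi_{t+1}$ lie in one component of $X-S$. By Lemma 7 they are joined in $Y-S$, so some crossing of $Y[s,t]$ avoids $S$. By Menger's theorem, $Y[s,t]$ has $M_0$ disjoint crossings.

Let $M$ be the largest number such that graphs $Y[s,t]$ with arbitrarily large $t-s$ have $M$ disjoint crossings. Then $M_0\le M<\infty$. By maximality and Menger's theorem, there is $D$ such that, for every $s$, some set of at most $M$ vertices of $Y[s,s+D]$ meets all its crossings.

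**Step 2: lanes and zones.** For each $b$, choose $s_0$ and $M$ disjoint crossings $P_1,\dots,P_M$ of $Y[s_0,s_b+D]$, where $s_j=s_0+j(D+2r+2)$. Call these crossings *lanes*, and orient them upwards.

For $0\le j\le b$, choose a set $S_j\subseteq Y[s_j,s_j+D]$ of at most $M$ vertices that meets all crossings of this graph. Every lane meets $S_j$, and so meets it exactly once. Before that vertex the lane stays below height $s_j+D$. After it, the lane stays above height $s_j$.

For $0\le j<b$, define the *zone*
$$Z_j=Y[s_j+D+1,\ s_j+D+2r+1].$$
A lane visits all its vertices in $Z_j$ after its vertex in $S_j$ and before its vertex in $S_{j+1}$. In particular, it visits the zones in order.

A *rung* is a path between two different lanes with no interior vertex on any lane. Let $H_j$ be the graph on $[M]$ recording which pairs of lanes are joined by a rung in $Z_j$. Every lane meets the middle height of $Z_j$, and all vertices of that height are connected within $Z_j$. So $H_j$ is connected.

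Choose an inclusion-minimal set $\mathcal H$ of graphs such that, as $b$ varies, there are arbitrarily long runs of consecutive zones with graphs in $\mathcal H$. Fix $H\in\mathcal H$. By minimality there is $d$ such that any $d$ consecutive zones in such a run include one with graph $H$. (This is the usual proof of Brown's lemma on bounded gaps.)

**Step 3: the grid.** Take such a run of $2mdn$ zones, and split it into $n$ consecutive groups of $2md$ zones. In each group select $2m$ zones with graph $H$.

If group $t$ consists of $Z_j,\dots,Z_{j'-1}$, let $P_{a,t}$ be the part of $P_a$ from its vertex in $S_j$ up to, but excluding, its vertex in $S_{j'}$. It lies in $Y[s_j,s_{j'}+D]$, whose size is bounded independently of $n$.

As in the usual proof of Halin's theorem, we distinguish two cases. In each group we choose $m-1$ connecting paths.

- If $H$ contains a path $a_1\dots a_m$, join $P_{a_i}$ to $P_{a_{i+1}}$ by a rung in the $i$-th selected zone.
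- Otherwise some vertex $a_0$ has distinct neighbours $a_1,\dots,a_m$. Go from $P_{a_i}$ to $P_{a_0}$ by a rung in selected zone $2i-1$, follow $P_{a_0}$, and go to $P_{a_{i+1}}$ by a rung in selected zone $2i$.

The interiors of all these paths are pairwise disjoint and avoid $P_{a_1},\dots,P_{a_m}$. Let $B_{(i,t)}$ be $P_{a_i,t}$, together with the interior of the $i$-th connecting path of group $t$ if $i<m$. These sets form a model of $[m]\times[n]$ with bounded branch sets.

**Step 4: the root.** Apply the construction with $2m$ and $2n$. Some translate $\gamma o$ is within bounded distance of the model. Add a shortest path from $\gamma o$ to the model to the branch set $B_v$ that it reaches. There is an $m\times n$ subgrid with corner $v$. Restrict to it, renumber, and apply $\gamma^{-1}$. ∎

## 6. Walks with switches

In §§6–8, $X$ has a thick end. We fix $m\ge2$ and let $n$ tend to infinity. Implied constants do not depend on $n$.

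Take a model of $[2m+1]\times[4n+3]$ from Proposition 6. We use two grid paths starting at $(1,1)$.

- The *zigzag* traverses rows $1,3,\dots,2m-1$ completely, alternately eastwards and westwards. It climbs in the last and first columns.
- The *spiral*, for $m=2$, runs east along row 1, climbs the last column, and runs west along row 5. It then descends to row 3 and runs east to column $4n+2$.

In both paths, *strand $i$* is the traversal of row $2i-1$, for $i\in[m]$. *Site $j$* consists of the columns $4j-2,\dots,4j+1$, for $j\in[n]$. Let $e(i,j)$ be the edge of row $2i$ joining the first two columns of site $j$ if $i$ is odd, and the last two if $i$ is even. For the zigzag, let $E$ be the set of all these edges. For the spiral, let $E=\{e(1,j):j\in[n]\}$.

The *lower switch* of $e(i,j)\in E$ is the edge of strand $i$ directly below it. If $i<m$, its *upper switch* is the edge of strand $i+1$ directly above it. Turning a switch *on* replaces that edge by the three-edge detour through $e(i,j)$.

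A setting of the switches has a *collision* if both switches of some edge are on. With a collision, the grid walk repeats an edge. Without one, it is self-avoiding. Hence **the label of the lift is in $L$ exactly when the setting has no collision.**

The label of the lift for a setting $\sigma$ has the form
$$c_0u_1^{(\sigma_1)}c_1\cdots u_p^{(\sigma_p)}c_p,\qquad \sigma_t\in\{0,1\}.\tag{2}$$
Here $u_t^{(0)}$ and $u_t^{(1)}$ label the two possible parts of the lift between the grid edges preceding and following switch $t$. These are different paths with the same endpoints. Since the labelling is deterministic, neither word is a prefix of the other.

All words $u_t^{(\sigma_t)}$ have length $O(1)$, and the whole word has length $O(n)$. For the zigzag, all $c_t$ also have length $O(1)$.

Represent (2) by an acyclic labelled digraph: a path for each $c_t$ and two parallel paths for each switch, joined in series. It has $O(n)$ vertices, and settings correspond to its source-to-sink paths. The *address* of a cut point in a word (2) is the corresponding vertex of this digraph.

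Suppose the words of two settings are cut at the same addresses, and each piece is taken from one of them. The result, called a *splice*, is again the word of a setting. A switch contained in a piece is set as in the word that supplied the piece.

For $x\in\{0,1\}^E$, let $w_x$ be the word of the following setting. The lower switch of $e$ is on exactly when $x_e=1$. The upper switch, if present, is on exactly when $x_e=0$. Thus $w_x\in L$ for every $x$.

The next two sections use counting arguments in the spirit of the interchange lemma [ORW]. The first is related to Wotschke's theorem that the copy language is not a finite intersection of context-free languages [Wo].

## 7. Thick ends and intersections

**Proposition 8.** *If $X$ has a thick end, then $L$ is not a finite intersection of context-free languages.*

*Proof.* Suppose $L=K_1\cap\dots\cap K_k$, and fix grammars in Chomsky normal form for the languages $K_h\setminus\{\varepsilon\}$. Use the spiral with $n=2kB$, where $B$ is large, and identify $E$ with $[n]$. Write $j^-$ and $j^+$ for the lower and upper switch of $j$. The switches occur in the order
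$$1^-,\dots,n^-,1^+,\dots,n^+.$$

**Cutting the parse trees.** For each $x$ and $h$, fix a binary parse tree of $w_x$ in the $h$-th grammar. Its leaves are the applications of rules $A\to a$. Mark the leaf of the first letter of each switch.

As long as possible, select a lowest node having at least $B$ marked descendants that do not lie below an already selected node. Finally select the root. Cutting the tree above the selected nodes divides it into connected *parts*. Each part has fewer than $2B$ marks, and at most $2n/B=4k$ nodes other than the root are selected.

Call $j$ *linked* in this tree if the marks of $j^-$ and $j^+$ lie in the same part. For $j<j'$, the four marks occur in the order $j^-,j'^-,j^+,j'^+$. So the tree path from $j^-$ to $j^+$ meets the tree path from $j'^-$ to $j'^+$. All linked indices therefore belong to a single part, and there are fewer than $B$ of them. For each $x$, fewer than $n/2$ indices are linked in at least one of the $k$ trees.

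**Signatures.** The *signature* of $x$ lists, for each $h$ and each selected node, its nonterminal and the addresses of the two ends of its yield. There are $n^{O(1)}$ signatures. So some class $\mathcal C$ of vectors with a common signature has size at least $2^n/n^{O(1)}$.

The listed addresses cut each word $w_x$, $x\in\mathcal C$, at no more than $8k^2$ interior points. In each tree, every resulting piece belongs to a single part. The signature determines that part, and also determines how the selected nodes are nested. Consequently, for $x,x'\in\mathcal C$, replacing a part of the $h$-th tree of $x$ by the corresponding part for $x'$ gives a valid parse tree.

Fix one member of $\mathcal C$. Discard every index that is linked in one of its trees, or that has a cut point inside one of its switches. At least $n/2-8k^2$ indices remain. By the pigeonhole principle, there are two pieces $\Pi^-,\Pi^+$ and a set $J$ of $\Omega(n)$ remaining indices such that $j^-$ lies in $\Pi^-$ and $j^+$ lies in $\Pi^+$ for all $j\in J$. In each of the $k$ trees, $\Pi^-$ and $\Pi^+$ belong to different parts. These properties of $J$ and $\Pi^\pm$ depend only on the signature.

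**A collision in every $K_h$.** For large $n$ we have $|\mathcal C|>2^{n-|J|}$. So two distinct vectors $x,x'\in\mathcal C$ agree outside $J$. Exchanging them if necessary, assume $x_j=0$ and $x'_j=1$ for some $j\in J$. The words $w_x$ and $w_{x'}$ differ only in the pieces $\Pi^-$ and $\Pi^+$.

Let $w$ be $w_x$ with the piece $\Pi^-$ taken from $w_{x'}$. Both switches of $j$ are on, so $w\notin L$.

For each $h$, however, replacing the part containing $\Pi^-$ in the $h$-th tree of $x$ by the corresponding part for $x'$ gives a parse tree of exactly this word $w$. So $w\in K_1\cap\dots\cap K_k=L$, a contradiction. ∎

## 8. Thick ends and copying

A *parallel multiple context-free grammar* has finitely many nonterminals, each of a fixed dimension, and finitely many rules
$$A(\alpha_1,\dots,\alpha_d)\leftarrow A_1(\mathbf y_1),\dots,A_l(\mathbf y_l),\qquad l\ge0.$$
The $\mathbf y_i$ are tuples of variables, all distinct. The $\alpha_j$ are arbitrary words in letters and these variables. Substituting tuples derived from $A_1,\dots,A_l$ gives a tuple derived from $A$. The language consists of the words derived from a start symbol of dimension 1. Multiple context-free grammars are those in which each variable occurs at most once in $\alpha_1\cdots\alpha_d$.

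We now use the zigzag, and put $\Lambda=\lceil\sqrt n\,\rceil$. Call $x\in\{0,1\}^E$ *good* if no word of length $\Lambda$ has two non-overlapping occurrences in $w_x$.

**Lemma 9.** *For large $n$, at least half of all $x$ are good.*

*Proof.* Choose $x$ uniformly at random, revealing its bits in the order of the lower switches. Each upper switch comes after its lower switch. So the revealed bits determine the word up to the start of the next lower switch. Consecutive lower switches are at distance $O(1)$ in the word, and the first and last are at distance $O(1)$ from its ends.

Fix offsets $a,b$ with $a+\Lambda\le b$. Condition on the bits of the lower switches that start before offset $b$. This determines the factor $y$ of length $\Lambda$ at offset $a$, if it exists.

If $y$ also occurs at offset $b$, then the next $\Omega(\Lambda)$ lower switches lie inside that occurrence. At each of them, at most one value of the new bit is compatible with $y$, because neither alternative is a prefix of the other. So the conditional probability is $2^{-\Omega(\Lambda)}$. A union bound over the $O(n^2)$ pairs $(a,b)$ finishes the proof. ∎

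**Proposition 10.** *If $X$ has a thick end, then $L$ is not parallel multiple context-free.*

*Proof.* Suppose a grammar generates $L$. Let $k$ bound its dimensions, and let $\rho\ge2$ bound the lengths of the words $\alpha_j$ in its rules. Take $m=2k+1$. For each good $x$, fix a derivation tree of $w_x$.

**Choosing a node.** Let a node have nonterminal $A$ and derive $(y_1,\dots,y_d)$. The rest of the tree defines a word $\Phi$ in letters and $d$ variables such that $w_x=\Phi(y_1,\dots,y_d)$. Substituting any other tuple derived from $A$ into $\Phi$ gives a word of $L$.

Call a component $y_i$ *used* if its variable occurs in $\Phi$. The *weight* of the node is the greatest length of a used component, or 0 if none is used. The root has weight at least $n$. A node of weight $g>\rho$ has a child of weight at least $g/\rho$. So for large $n$ we can choose a node with weight in $[n/\rho,n)$.

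Since $x$ is good, the variable of a used component of length at least $\Lambda$ occurs exactly once in $\Phi$. Call the corresponding interval of $w_x$ a *window*. There are at most $k$ windows. They are disjoint and have length less than $n$, and one has length at least $n/\rho$.

**Signatures.** The *signature* of $x$ records $A$ and, for each component, one of the following:

- that it is unused;
- its value, if it is used and shorter than $\Lambda$;
- the addresses of the ends of its window, otherwise.

There are $2^{O(\sqrt n)}$ signatures. If $x$ and $x'$ have the same signature, we may exchange the subtrees at their chosen nodes. So both splices obtained by exchanging all windows between $w_x$ and $w_{x'}$ lie in $L$.

**Each signature is rare.** Fix a good $x$. The lift of each strand has length at least $4n$, so each window meets at most two strands. Since $m=2k+1$, some strand meets no window.

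Let *cell $(i,j)$* be the shortest interval of $w_x$ containing the switches of strand $i$ in site $j$. The longest window contains whole cells from $\Omega(n)$ different sites. Discard the at most $2k$ sites in which an end of a window falls strictly inside a cell.

In each remaining one of these sites $j$, every cell is either inside a window or outside all windows, and both possibilities occur. So for some $i<m$, exactly one of the cells $(i,j)$ and $(i+1,j)$ is inside a window. We obtain a set $E'\subseteq E$ of $\Omega(n)$ edges, each with one switch inside a window and the other outside all windows.

Let $x'$ have the same signature as $x$. If $x'_e\ne x_e$ for some $e\in E'$, then one of the two splices has both switches of $e$ on. This is impossible, since both splices lie in $L$. So $x'$ agrees with $x$ on $E'$.

Thus each signature belongs to at most $2^{|E|-\Omega(n)}$ good vectors. The total number of good vectors is then at most $2^{|E|-\Omega(n)+O(\sqrt n)}$, contradicting Lemma 9. ∎

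## 9. Proofs of the theorems

*Theorem A.* Proposition 3 with $k=1$ gives (1)⇒(2). The implications (2)⇒(3)⇒(5) and (2)⇒(4)⇒(5) are immediate from the descriptions of the classes. If (1) fails, then $X$ has a thin end of size at least 3 or a thick end. So (5) fails by Proposition 5 or Proposition 8. ∎

*Theorem B.* Sufficiency is Proposition 3. Conversely, if such an automaton accepts $L$, then $L$ is $k$-multiple context-free by [De]. So all ends have size at most $2k$ by [LL]. ∎

*Theorem C.* If all ends are thin, then $L$ is multiple context-free by [LL]. Otherwise Proposition 10 applies. ∎
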